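\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Notation}[Thm]{Notation}

\renewcommand{\labelenumi}{(\alph{enumi})}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\TP}{\mathcal{TP}}
\newcommand{\TPb}{\overline{\mathcal{TP}}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bi}{\mathbf{i}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
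\newcommand{\Wick}[1]{\mathopen{:}#1\mathclose{:}}

\title{Hermite trace polynomials as Wick products: a short proof of the isomorphism theorem for the Hermitian Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anshelevich and Buzinski constructed an algebra of trace polynomials indexed by permutations and depending on a parameter $q$. They proved that for $q = 1/N$ this algebra, with its state, Fock inner product, center-valued trace and conditional expectations, is realized by $N \times N$ Hermitian Gaussian matrices. We give a short, self-contained proof. It starts from a deterministic identity: contracting a permutation amounts to inserting the covariance tensor of the matrices into the corresponding product of traces. This identifies the Hermite trace polynomials with entrywise Wick products at the outset, and the theorem follows from the scalar Wick calculus and one count of indices. The chaos decompositions are corollaries, and the formulas for general $q$ follow by interpolation in $N$.
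\end{abstract}

\section{Introduction}

For a standard Brownian motion $B(t)$, the exponential $\exp(z B(t) - z^2 t/2)$ generates the Hermite polynomials $H_n(B(t), t)$. Their basic properties can all be read off from it.
\begin{itemize}
\item \textbf{Expansion}: $H_n$ is a signed sum over the partial matchings of $n$ points.
\item \textbf{Product formula}: $H_n H_k$ is a sum over the partial matchings of $n$ points with $k$ others.
\item \textbf{Martingale property}: conditioning on the past up to time $s \leq t$ replaces $t$ by $s$.
\item \textbf{Orthogonality}: only complete matchings contribute to the mean of $H_n H_k$.
\end{itemize}

For the $N \times N$ Hermitian Brownian motion $X(t)$, normalized by $\E[X(t)^2] = tI$, traces enter the corresponding formulas. For instance, the cubic martingale is
\[
X(t)^3 - 2 t X(t) - \frac{t}{N} \Tr[X(t)]\, I .
\]
Anshelevich and Buzinski \cite{AB} developed a general theory of such \emph{Hermite trace polynomials}. They encode a trace monomial by a permutation, replace $1/N$ by a parameter $q$, and build an algebra and a Fock space from a contraction operation on permutations. Their main result, \cite[Theorem~VI.4]{AB}, identifies these objects for $q = 1/N$ with their random matrix counterparts. It yields martingales, product formulas and chaos decompositions for $X(t)$. Donati-Martin and Rouault \cite{DMR} have since applied the theory to fluctuations of matrix-valued functionals.

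In \cite{AB} the algebraic side is developed first. The kernel of a character of the symmetric group is described by partial permutations and shown to be stable under contractions. The product formula is proved by inclusion--exclusion, the state is matched with the Fock inner product, and algebraic conditional expectations are constructed. Matrices then enter through a comparison of two moment formulas. Finally, with the help of the Procesi--Razmyslov theorem, the entries of Hermite trace polynomials are shown to be ordinary Wick polynomials \cite[Theorem~VI.11]{AB}.

In this article we prove that last statement first. It follows from one change of summation variable (Lemma~\ref{Lemma:Contraction}). Once it is known, the assertions about products, expectations and conditional expectations are obtained by applying a linear map to scalar Gaussian identities, and the isometry is a count of indices. The null space is then the kernel of a homomorphism, so its stability needs no separate proof. In this way we obtain Theorems~VI.4 and VI.11 of \cite{AB} together, as Theorem~\ref{Thm:Main}, for every $N$ and every real Hilbert space. Only definitions are taken from \cite{AB}. The proof uses no invariant theory or representation theory, and the scalar identities are proved in Lemma~\ref{Lemma:Wick}.

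The results are those of \cite{AB}; our contribution is the route to them, and its ingredients have precedents. The closest is \cite[Remark~VI.12]{AB}, which observes, after the two theorems have been proved, that contractions of permutations correspond to entrywise contractions. Lemma~\ref{Lemma:Contraction} is a deterministic form of that observation. Its proof adapts to partial matchings the index substitution of the genus expansion, as in \cite[Lecture~22]{NS} and \cite[Proposition~VI.2]{AB}. L\'evy \cite{Levy} uses the same covariance tensor, acting as a transposition, for the unitary Brownian motion, and matrix Laplacians of trace polynomials are computed in \cite{Cebron, DHK, Jekel}. Our count for the inner product is the two-point computation of Corley, Jevicki and Ramgoolam \cite[Section~4]{CJR} with one cycle left open; see \cite{BHR} for several matrices. Interpolation in the dimension is a familiar device, used systematically in \cite{Deligne}.

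Section~\ref{Sec:Prelim} fixes notation and proves the scalar identities. Section~\ref{Sec:Algebra} recalls the definitions from \cite{AB}. Section~\ref{Sec:GUE} contains the proof of the main theorem, followed by the chaos decompositions. In Section~\ref{Sec:q} we deduce the product formula and the properties of the state for general $q$, and treat $q = -1/N$.

\section{Preliminaries}
\label{Sec:Prelim}

\subsection{Permutations and matchings}

Let $[n] = \{1, \ldots, n\}$ and $[0,n] = \{0\} \cup [n]$. We write $S_0(n)$ for the symmetric group of $[0,n]$ and $S(n)$ for the stabilizer of $0$. In a product, the right factor acts first. If $\alpha \in S_0(n)$ has $\cyc(\alpha)$ cycles, put
\[
\abs{\alpha} = n + 1 - \cyc(\alpha), \qquad \chi_q(\alpha) = q^{\abs{\alpha}} .
\]
Throughout, $q$ is real and non-zero, and functions of $\alpha$ are extended linearly to $\C[S_0(n)]$.

Suppose the cycles through $0$ of $\alpha \in S_0(n)$ and $\beta \in S_0(k)$ are $(0, a_1, \ldots, a_r)$ and $(0, b_1, \ldots, b_s)$. Then $\alpha \cup \beta \in S_0(n+k)$ consists of the cycle $(0, a_1, \ldots, a_r, b_1 + n, \ldots, b_s + n)$, the other cycles of $\alpha$, and the other cycles of $\beta$ shifted by $n$.

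Let $\Part_{1,2}(n)$ be the set of partitions of $[n]$ into pairs and singletons, regarded also as involutions in $S(n)$. For such a $\pi$, $\abs{\pi}$ is the number of pairs and $\Sing(\pi) \subset [n]$ is the set of singletons. The set $\Part_2(n)$ consists of those $\pi$ without singletons. The set $\Part_{1,2}(n,k) \subset \Part_{1,2}(n+k)$ consists of those in which every pair has exactly one point in $[n]$.

\subsection{Wick products}

This material is classical; see \cite[Chapters~3 and 4]{Janson}. The variables in this subsection are complex linear combinations of real, centered, jointly Gaussian variables. Given $\xi_1, \xi_2, \ldots$, write $\xi_S = \prod_{i \in S} \xi_i$, and let $\kappa_\pi$ be the product of $\E[\xi_i \xi_j]$ over the pairs $\{i,j\}$ of $\pi$. The Wick product is the multilinear expression
\begin{equation}
\label{Eq:Wick}
\Wick{\xi_1 \cdots \xi_n} = \sum_{\pi \in \Part_{1,2}(n)} (-1)^{\abs{\pi}} \kappa_\pi \, \xi_{\Sing(\pi)} .
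\end{equation}

\begin{Lemma}
\label{Lemma:Wick}
Wick products have the following properties.
\begin{enumerate}
\item $\xi_1 \cdots \xi_n = \sum_{\pi \in \Part_{1,2}(n)} \kappa_\pi \, \Wick{\xi_{\Sing(\pi)}}$.
\item $\Wick{\xi_1 \cdots \xi_n} \; \Wick{\xi_{n+1} \cdots \xi_{n+k}} = \sum_{\pi \in \Part_{1,2}(n,k)} \kappa_\pi \, \Wick{\xi_{\Sing(\pi)}}$.
\item Let $\xi_i = \xi_i' + \xi_i''$, where the family $(\xi_i')$ is measurable with respect to a $\sigma$-field $\Sigma$ and the family $(\xi_i'')$ is independent of $\Sigma$. Then $\E[\, \Wick{\xi_1 \cdots \xi_n} \mid \Sigma] = \Wick{\xi_1' \cdots \xi_n'}$.
\item $\E\bigl[\, \Wick{\xi_1 \cdots \xi_n} \; \overline{\Wick{\zeta_1 \cdots \zeta_k}} \,\bigr] = \delta_{nk} \sum_{\sigma \in S(n)} \prod_{i=1}^n \E[\xi_{\sigma(i)} \overline{\zeta_i}]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $e(\xi) = \exp(\xi - \E[\xi^2]/2)$, which has mean $1$. Then \eqref{Eq:Wick} is the coefficient of $t_1 \cdots t_n$ in $e(\sum_i t_i \xi_i)$. Parts (a), (b) and (c) are obtained by taking such coefficients in
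\[
\exp(\xi) = \exp(\E[\xi^2]/2)\, e(\xi), \qquad
e(\xi) e(\zeta) = \exp(\E[\xi \zeta])\, e(\xi + \zeta), \qquad
\E[e(\xi' + \xi'') \mid \Sigma] = e(\xi') .
\]
The last identity holds because $e(\xi' + \xi'') = e(\xi') e(\xi'')$. It may be differentiated in the $t_i$ because Gaussian variables have all exponential moments. By (c) with trivial $\Sigma$, non-empty Wick products have mean zero. So only the $\pi$ without singletons contribute to the mean of (b), which gives (d).
\end{proof}

\section{The algebra and the Fock space}
\label{Sec:Algebra}

We recall the objects of \cite[Sections~III--V]{AB}. Let $\Hs$ be a real Hilbert space, with algebraic tensor powers $\Hs^{\odot n}$ and Hilbert tensor powers $\Hs^{\otimes n}$. For $\sigma \in S(n)$, the operator $U_\sigma$ moves the $i$th factor of a tensor to position $\sigma(i)$. We call the action
\[
\alpha \otimes F \mapsto \sigma \alpha \sigma^{-1} \otimes U_\sigma F
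\]
of $S(n)$ on $\C[S_0(n)] \otimes_\R \Hs^{\otimes n}$ \emph{relabeling}.

\begin{Defn}
The space $\TP$ is the quotient of $\bigoplus_{n \geq 0} \C[S_0(n)] \otimes_\R \Hs^{\odot n}$ by relabeling. The class of $\alpha \otimes F$ is written $T(\alpha \otimes F)$ and has degree $n$. The product and adjoint are
\[
T(\alpha \otimes F)\, T(\beta \otimes G) = T((\alpha \cup \beta) \otimes F \otimes G), \qquad T(\alpha \otimes F)^\ast = T(\alpha^{-1} \otimes F) .
\]
\end{Defn}

Thus $T(\alpha \otimes h_1 \otimes \cdots \otimes h_n)$ is a word in the $h_i$ together with an unordered collection of cyclic words. The product concatenates the words and unites the collections, and the adjoint reverses every word. So $\TP$ is a unital star-algebra. It does not depend on $q$.

\begin{Defn}
\label{Defn:Contraction}
Let $\pi \in \Part_{1,2}(n)$ and $\alpha \in S_0(n)$. Erase the paired points of $\pi$ from the cycles of $\pi \alpha$, and renumber the remaining points in increasing order. Let $\alpha_\pi \in S_0(n - 2\abs{\pi})$ be the result, and let $c$ be the number of cycles that were erased entirely. The contractions are
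\[
C_\pi(\alpha) = q^{\abs{\pi} - c} \alpha_\pi, \qquad
C_\pi(h_1 \otimes \cdots \otimes h_n) = \prod_{\text{pairs } \{i,j\} \text{ of } \pi} \ip{h_i}{h_j} \bigotimes_{s \in \Sing(\pi)} h_s .
\]
For $F \in \Hs^{\odot n}$, the \emph{Hermite trace polynomial} is
\begin{equation}
\label{Eq:W}
W(\alpha \otimes F) = \sum_{\pi \in \Part_{1,2}(n)} (-1)^{\abs{\pi}} \, T(C_\pi(\alpha) \otimes C_\pi(F)) .
\end{equation}
\end{Defn}

Relabeling by $\sigma$ only permutes the terms of \eqref{Eq:W}, through $\pi \mapsto \sigma \pi \sigma^{-1}$. So $T(\alpha \otimes F) \mapsto W(\alpha \otimes F)$ is a well-defined linear map on $\TP$. It is the identity plus a map that lowers the degree, hence is bijective. The $W$'s therefore span $\TP$ and satisfy exactly the same linear relations as the $T$'s.

\begin{Defn}
\label{Defn:Closure}
The space $\TPb$ is the quotient of the algebraic direct sum $\bigoplus_{n \geq 0} \C[S_0(n)] \otimes_\R \Hs^{\otimes n}$ by relabeling. Here the class of $\alpha \otimes F$ is written $W(\alpha \otimes F)$, and in this way $\TP \subset \TPb$. For $\alpha \in S_0(n)$ and $\beta \in S_0(k)$, put
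\begin{align}
W(\alpha \otimes F)\, W(\beta \otimes G) & = \sum_{\pi \in \Part_{1,2}(n,k)} W(C_\pi(\alpha \cup \beta) \otimes C_\pi(F \otimes G)), \label{Eq:Product} \\
W(\alpha \otimes F)^\ast & = W(\alpha^{-1} \otimes F), \label{Eq:Star} \\
\ip{W(\alpha \otimes F)}{W(\beta \otimes G)}_q & = \delta_{nk} \sum_{\sigma \in S(n)} \chi_q(\alpha \sigma \beta^{-1} \sigma^{-1}) \ip{F}{U_\sigma G}, \label{Eq:Form}
\end{align}
the last being extended sesquilinearly. Three linear maps are defined on $\TPb$.
\begin{itemize}
\item The functional $\phi$ satisfies $\phi[1] = 1$, and $\phi[W(\alpha \otimes F)] = 0$ for $n \geq 1$.
\item The center-valued trace is $C(W(\alpha \otimes F)) = W(C(\alpha) \otimes F)$. Here $C(\alpha) = \alpha$ if $\alpha(0) = 0$. Otherwise $C(\alpha)$ is $q$ times the permutation obtained by taking $0$ out of its cycle and making it a fixed point.
\item For a closed subspace $\Hs' \subset \Hs$ with orthogonal projection $P$, the conditional expectation is $\phi[W(\alpha \otimes F) \mid \Hs'] = W(\alpha \otimes P^{\otimes n} F)$.
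\end{itemize}
When the form \eqref{Eq:Form} is positive semi-definite, $\TPb_q$ is the quotient of $\TPb$ by its null space, and the Fock space $\mathcal{F}_q$ is the completion of $\TPb_q$.
\end{Defn}

All these formulas are compatible with relabeling, which again only permutes terms. For $\pi \in \Part_{1,2}(n,k)$, the tensor $C_\pi(F \otimes G)$ is the composition of $F$ and $G$, viewed as Hilbert--Schmidt operators after reordering their factors. Hence
\begin{equation}
\label{Eq:HS}
\norm{C_\pi(F \otimes G)} \leq \norm{F} \, \norm{G},
\end{equation}
and \eqref{Eq:Product} makes sense for Hilbert tensors. For now, \eqref{Eq:Product} and \eqref{Eq:Star} are simply operations on $\TPb$. We will deduce from the main theorem that they extend those of $\TP$ and satisfy the star-algebra axioms (Theorem~\ref{Thm:q}).

\section{Evaluation on GUE matrices}
\label{Sec:GUE}

In this section $q = 1/N$, and $M = M_N(\C)$ has matrix units $E_{ab}$.

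\subsection{Background}

For $\alpha \in S_0(n)$, the linear map $\Tr_\alpha : M^{\otimes n} \to M$ is given by
\[
\Tr_\alpha[A_1 \otimes \cdots \otimes A_n] = A_{a_1} \cdots A_{a_r} \prod_{(i_1, \ldots, i_m)} \Tr[A_{i_1} \cdots A_{i_m}],
\]
where $(0, a_1, \ldots, a_r)$ is the cycle of $\alpha$ through $0$ and the product is over the other cycles. In entries,
\begin{equation}
\label{Eq:Entries}
\Tr_\alpha[A_1 \otimes \cdots \otimes A_n]_{\ell r} = \sum_{\substack{u : [0,n] \to [N] \\ u(\alpha(0)) = \ell, \ u(0) = r}} \ \prod_{i=1}^n (A_i)_{u(i), u(\alpha(i))} .
\end{equation}
The following identities are immediate for simple tensors, and so hold for all $A \in M^{\otimes n}$ and $B \in M^{\otimes k}$:
\begin{equation}
\label{Eq:Rules}
\begin{aligned}
\Tr_{\sigma \alpha \sigma^{-1}}[U_\sigma A] & = \Tr_\alpha[A], &
\Tr_{\alpha \cup \beta}[A \otimes B] & = \Tr_\alpha[A] \Tr_\beta[B], \\
\Tr_{\alpha^{-1}}[A^\ast] & = \Tr_\alpha[A]^\ast, &
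\Tr_{C(\alpha)}[A] & = q \Tr\bigl[\Tr_\alpha[A]\bigr] I .
\end{aligned}
\end{equation}

Let $\{X(h) : h \in \Hs\}$ be the Hermitian Gaussian process. These are Hermitian random matrices, linear in $h$, whose entries are centered and jointly Gaussian with $\E[X(f)_{ab} X(g)_{cd}] = q\, \delta_{ad} \delta_{bc} \ip{f}{g}$. Equivalently,
\begin{equation}
\label{Eq:Covariance}
\E[X(f) \otimes X(g)] = \ip{f}{g} K, \qquad K = q \sum_{a, b = 1}^N E_{ab} \otimes E_{ba} .
\end{equation}

\begin{Notation}
Let $\bX(h_1 \otimes \cdots \otimes h_n) = X(h_1) \otimes \cdots \otimes X(h_n)$. The coordinates of this random element of $M^{\otimes n}$ are the products $\prod_i X(h_i)_{a_i b_i}$. Replacing them by Wick products defines $\bW(h_1 \otimes \cdots \otimes h_n)$. Both maps extend linearly to $\Hs^{\odot n}$.

Let $\mathcal{A}_N$ be the complex span of all the matrices $\Tr_\alpha[\bX(F)]$. Let $\mathcal{A}_N^2$ be its closure among square-integrable random matrices, with the inner product $\ip{Y}{Z} = q\, \E \Tr[Z^\ast Y]$.

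For $\pi \in \Part_{1,2}(n)$, the linear map $J_\pi : M^{\otimes (n - 2\abs{\pi})} \to M^{\otimes n}$ places the factors of its argument, in order, at the positions in $\Sing(\pi)$, and places a copy of $K$ at each pair of $\pi$.
\end{Notation}

The algebra $\mathcal{A}_N$ is written $\mathcal{A}_N^{\mathrm{equiv}}(\Hs)$ in \cite{AB}, because by \cite{Procesi, Razmyslov} it consists of all unitarily equivariant matrices with polynomial entries. We will not need that description.

By \eqref{Eq:Covariance}, the formulas \eqref{Eq:Wick} and Lemma~\ref{Lemma:Wick}(b), read coordinate by coordinate, say that
\begin{align}
\bW(F) & = \sum_{\pi \in \Part_{1,2}(n)} (-1)^{\abs{\pi}} J_\pi \bX(C_\pi(F)), \label{Eq:Tensor-W} \\
\bW(F) \otimes \bW(G) & = \sum_{\pi \in \Part_{1,2}(n,k)} J_\pi \bW(C_\pi(F \otimes G)) . \label{Eq:Tensor-product}
\end{align}

\subsection{The isomorphism}

\begin{Lemma}
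\label{Lemma:Contraction}
For $\alpha \in S_0(n)$ and $\pi \in \Part_{1,2}(n)$, we have $\Tr_\alpha \circ J_\pi = \Tr_{C_\pi(\alpha)}$.
\end{Lemma}

\begin{proof}
Evaluate the left side on $\bigotimes_{s \in \Sing(\pi)} A_s$ using \eqref{Eq:Entries}. A singleton $s$ contributes the factor $(A_s)_{u(s), u(\alpha(s))}$, and a pair $\{i,j\}$ contributes $q\, \delta_{u(j), u(\alpha(i))}\, \delta_{u(i), u(\alpha(j))}$. If we set $A_i = I$ for every paired point $i$, the summand is therefore
\[
q^{\abs{\pi}} \prod_{i=1}^n (A_i)_{u(\pi(i)), u(\alpha(i))}
= q^{\abs{\pi}} \prod_{i=1}^n (A_i)_{v(i), v(\pi \alpha(i))}, \qquad v = u \circ \pi .
\]
The constraints on $u$ become $v(\pi\alpha(0)) = \ell$ and $v(0) = r$. So the left side equals $q^{\abs{\pi}} \Tr_{\pi \alpha}[A_1 \otimes \cdots \otimes A_n]$. Now erase the inserted identity matrices. Each of the $c$ cycles of $\pi\alpha$ consisting only of paired points gives $\Tr[I] = q^{-1}$, and the other cycles become those of $\alpha_\pi$. This is Definition~\ref{Defn:Contraction}.
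\end{proof}

\begin{Thm}[Anshelevich--Buzinski]
\label{Thm:Main}
Let $q = 1/N$, and put $\Ev[T(\alpha \otimes F)] = \Tr_\alpha[\bX(F)]$ for $F \in \Hs^{\odot n}$.
\begin{enumerate}
\item $\Ev$ is a well-defined star-homomorphism from $\TP$ onto $\mathcal{A}_N$.
\item $\Ev[W(\alpha \otimes F)] = \Tr_\alpha[\bW(F)]$. That is,
\begin{equation}
\label{Eq:Entrywise}
\Ev[W(\alpha \otimes h_1 \otimes \cdots \otimes h_n)]_{\ell r} = \sum_{\substack{u : [0,n] \to [N] \\ u(\alpha(0)) = \ell, \ u(0) = r}} \Wick{\prod_{i=1}^n X(h_i)_{u(i), u(\alpha(i))}} .
\end{equation}
\item $\Ev$ extends to $\TPb$ by continuity in $F$, and for $A, B \in \TPb$,
\begin{gather*}
\Ev[AB] = \Ev[A] \, \Ev[B], \qquad \Ev[A^\ast] = \Ev[A]^\ast, \\
\E\bigl[\Ev[A]\bigr] = \phi[A] I, \qquad \ip{\Ev[A]}{\Ev[B]} = \ip{A}{B}_q .
\end{gather*}
Thus the form \eqref{Eq:Form} is positive semi-definite with null space $\ker \Ev$, and $\Ev$ induces a unitary map from $\mathcal{F}_{1/N}$ onto $\mathcal{A}_N^2$.
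\item For $A \in \TPb$, we have $\Ev[C(A)] = \frac{1}{N} \Tr\bigl[\Ev[A]\bigr] I$.
\item For $A \in \TPb$ and a closed subspace $\Hs' \subset \Hs$,
\[
\E\bigl[\Ev[A] \bigm| X(h) : h \in \Hs'\bigr] = \Ev\bigl[\phi[A \mid \Hs']\bigr] .
\]
\end{enumerate}
In particular, all the operations in Definition~\ref{Defn:Closure} pass to $\TPb_{1/N}$, and \textup{(c)--(e)} hold there.
\end{Thm}

\begin{proof}
Until the last paragraph, all tensors are algebraic.

Part (a) is given by the first three identities in \eqref{Eq:Rules}, since $\bX(F)$ is Hermitian. For (b), apply $\Tr_\alpha$ to \eqref{Eq:Tensor-W}. By Lemma~\ref{Lemma:Contraction} and \eqref{Eq:W},
\[
\Tr_\alpha[\bW(F)] = \sum_{\pi \in \Part_{1,2}(n)} (-1)^{\abs{\pi}} \Tr_{C_\pi(\alpha)}[\bX(C_\pi(F))] = \Ev[W(\alpha \otimes F)] .
\]
In the same way, applying $\Tr_{\alpha \cup \beta}$ to \eqref{Eq:Tensor-product} gives
\[
\Tr_\alpha[\bW(F)] \Tr_\beta[\bW(G)] = \sum_{\pi \in \Part_{1,2}(n,k)} \Tr_{C_\pi(\alpha \cup \beta)}[\bW(C_\pi(F \otimes G))],
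\]
so $\Ev$ respects the product \eqref{Eq:Product}. It respects \eqref{Eq:Star} because $\bW(F)$ is Hermitian, by \eqref{Eq:Tensor-W}. Part (d) is the last identity in \eqref{Eq:Rules}, applied to $\bW(F)$.

Let $\Sigma$ be generated by $\{X(h) : h \in \Hs'\}$, and write $X(h) = X(Ph) + X(h - Ph)$. The matrices $X(h - Ph)$ are uncorrelated with the generators of $\Sigma$, hence jointly independent of $\Sigma$. Lemma~\ref{Lemma:Wick}(c) gives $\E[\bW(F) \mid \Sigma] = \bW(P^{\otimes n} F)$, and applying $\Tr_\alpha$ gives (e). The case $\Hs' = \{0\}$ is the identity $\E[\Ev[A]] = \phi[A] I$.

For the inner product, let $Y = \Ev[W(\alpha \otimes F)]$ and $Z = \Ev[W(\beta \otimes G)]$, where $F$ and $G$ are simple tensors of degrees $n$ and $k$. Expand $\ip{Y}{Z} = q \sum_{\ell, r} \E[Y_{\ell r} \overline{Z_{\ell r}}]$ by \eqref{Eq:Entrywise}, with indices $u$ for $Y$ and $v$ for $Z$. Since $\E[X(f)_{ab} \overline{X(g)_{cd}}] = q\, \delta_{ac} \delta_{bd} \ip{f}{g}$, Lemma~\ref{Lemma:Wick}(d) gives zero for $n \neq k$, and otherwise
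\[
\ip{Y}{Z} = q^{n+1} \sum_{\sigma \in S(n)} \ip{F}{U_\sigma G} \cdot \#\{(u,v) : v = u \circ \sigma, \ v \circ \beta = u \circ \alpha \sigma\} .
\]
Here the two equations at the points of $[n]$ come from the covariances, and at $0$ they come from the shared indices $r$ and $\ell$. The first equation determines $v$. The second then says that $u$ is constant on the cycles of $\gamma = \alpha \sigma \beta^{-1} \sigma^{-1}$. There are $N^{\cyc(\gamma)}$ such $u$, and $q^{n+1} N^{\cyc(\gamma)} = \chi_q(\gamma)$. This is \eqref{Eq:Form}.

In particular $\norm{\Ev[W(\alpha \otimes F)]}^2 \leq n! \, \norm{F}^2$ for every $F \in \Hs^{\odot n}$, so $\Ev$ extends to $\TPb$. The identities in (c)--(e) pass to the limit. For the product, use \eqref{Eq:HS} and the fact that a product of two $L^2$-convergent sequences converges in $L^1$. The other matrix operations are continuous on $L^2$. Finally, $\mathcal{A}_N \subset \Ev[\TPb] \subset \mathcal{A}_N^2$, so the induced isometry from $\mathcal{F}_{1/N}$ is onto $\mathcal{A}_N^2$.
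\end{proof}

Let $\rho$ be the representation of $S_0(n)$ that permutes the factors of $(\C^N)^{\otimes (n+1)}$. Since $\Tr \rho(\alpha) = N^{\cyc(\alpha)}$, its normalized trace is $\chi_{1/N}$.

\begin{Cor}
\label{Cor:Kernel}
The kernel of $\Ev$ is spanned by the $W(\eta \otimes F)$ with $\rho(\eta) = 0$. In particular, $\Ev$ is injective on elements of degree less than $N$.
\end{Cor}

\begin{proof}
By averaging, write $A = \sum_n W(x_n)$ with each $x_n$ invariant under relabeling. The $n!$ values of $\sigma$ in \eqref{Eq:Form} then contribute equally, so
\[
\norm{\Ev[A]}^2 = \sum_n n! \, N^{-n-1} \norm{(\rho \otimes 1) x_n}^2,
\]
with the Hilbert--Schmidt norm on the first factor. The kernel of $\rho \otimes 1$ is $\ker \rho \otimes \Hs^{\otimes n}$, which is stable under relabeling. This proves the first claim. If $n < N$, then $\rho$ is injective, because the permutations of a tensor product of $n+1$ distinct basis vectors are linearly independent.
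\end{proof}

\subsection{Martingales and chaos decompositions}

For $\Hs = L^2(\R_+)$, the process $X(t) = X(\mathbf{1}_{[0,t]})$ is the Hermitian Brownian motion. Theorem~\ref{Thm:Main}(e) with $\Hs' = L^2[0,s]$ shows that $\Ev[W(\alpha \otimes \mathbf{1}_{[0,t]}^{\otimes n})]$ is a martingale. If $F$ is a tensor product of indicators of disjoint bounded intervals, then $W(\alpha \otimes F) = T(\alpha \otimes F)$ by \eqref{Eq:W}. Such $F$ span a dense subspace of $L^2(\R_+^n)$, so the continuous extension is the multiple stochastic integral
\[
\Ev[W(\alpha \otimes F)] = \int F(t_1, \ldots, t_n) \Tr_\alpha[dX(t_1) \otimes \cdots \otimes dX(t_n)] .
\]

To state the chaos decompositions, write $\C[S_0(n)]$ as a direct sum of matrix star-algebras, indexed by the partitions $\lambda$ of $n+1$, with matrix units $w_{ij}^\lambda$. By Schur--Weyl duality \cite[Section~6.1]{FH}, the multiplicity $m_\lambda$ of $\lambda$ in $\rho$ is the number of semistandard tableaux of shape $\lambda$ with entries in $[N]$. It is non-zero exactly when $\lambda$ has at most $N$ rows. Let $\C[S_0(n)]_{\leq N}$ be the sum of these blocks. For the form $\chi_q(\eta \zeta^\ast)$, the $w_{ij}^\lambda$ are orthogonal, with squared norms $m_\lambda / N^{n+1}$.

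\begin{Cor}[{Chaos decompositions; \cite[Theorem~IV.8(b), Corollary~VI.9]{AB}}]
Let $Y \in \mathcal{A}_N^2$.
\begin{enumerate}
\item Let $b_1, b_2, \ldots$ be a finite or infinite orthonormal basis of $\Hs$. For $\bi = (i_1 \leq \cdots \leq i_n)$, let $b_\bi = b_{i_1} \otimes \cdots \otimes b_{i_n}$, with stabilizer $S_\bi \subset S(n)$. There are unique $\eta_\bi \in \C[S_0(n)]_{\leq N}$, commuting with $S_\bi$, such that
\[
Y = \sum_{n, \bi} \Ev[W(\eta_\bi \otimes b_\bi)], \qquad \text{and then} \quad \norm{Y}^2 = \sum_{n, \bi} \abs{S_\bi} \, \chi_q(\eta_\bi \eta_\bi^\ast) .
\]
\item Let $\Hs = L^2(\R_+)$ and $\Delta_n = \{0 \leq t_1 \leq \cdots \leq t_n\}$. There are unique complex-valued $F_{ij}^\lambda \in L^2(\Delta_n)$, for $\lambda$ with at most $N$ rows, such that
\[
Y = \sum_{n, \lambda, i, j} \Ev[W(w_{ij}^\lambda \otimes F_{ij}^\lambda)], \qquad \text{and then} \quad \norm{Y}^2 = \sum_{n, \lambda, i, j} \frac{m_\lambda}{N^{n+1}} \norm{F_{ij}^\lambda}^2 .
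\]
\end{enumerate}
\end{Cor}

\begin{proof}
In (a), relabeling puts the indices of any basis tensor in non-decreasing order, and averaging over $S_\bi$ makes its coefficient commute with $S_\bi$. In (b), the permuted copies of $\Delta_n$ tile $\R_+^n$, so by relabeling we may take all kernels to be supported in $\Delta_n$. In both cases the blocks with $m_\lambda = 0$ can be dropped, by Corollary~\ref{Cor:Kernel}. Hence finite sums of the stated forms are dense in $\mathcal{A}_N^2$.

In \eqref{Eq:Form}, only equal multi-indices and $\sigma \in S_\bi$ contribute in case (a), and only the identity $\sigma$ contributes in case (b). This gives orthogonality and the norm formulas, and with them existence and uniqueness.
\end{proof}

\section{The case of general $q$}
\label{Sec:q}

We now recover the algebraic statements which, in \cite{AB}, precede the main theorem: Theorem~V.15, the product formula and its extension, and the symmetry between $q$ and $-q$.

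\begin{Thm}
\label{Thm:q}
Let $q$ be real and non-zero.
\begin{enumerate}
\item The identities \eqref{Eq:Product}, \eqref{Eq:Star} and
\begin{equation}
\label{Eq:Inverse}
T(\alpha \otimes F) = \sum_{\pi \in \Part_{1,2}(n)} W(C_\pi(\alpha) \otimes C_\pi(F))
\end{equation}
hold in the star-algebra $\TP$. Consequently $\TPb$ is a star-algebra, and $\TP$ is a star-subalgebra.
\item $\phi$ is tracial, $\phi[B^\ast A] = \ip{A}{B}_q$, and for $F \in \Hs^{\odot n}$,
\[
\phi[T(\alpha \otimes F)] = \sum_{\pi \in \Part_2(n)} q^{\abs{\pi \alpha} - n/2} C_\pi(F) .
\]
\item The map $R : W^{(q)}(\alpha \otimes F) \mapsto (-1)^{\abs{\alpha}} W^{(-q)}(\alpha \otimes F)$, where superscripts show the parameter, is a star-isomorphism. It preserves $\phi$ and the form \eqref{Eq:Form}, and commutes with $C$ and the conditional expectations. Hence for $q = \pm 1/N$, $\phi$ is a faithful tracial state on $\TPb_q$. For $q = -1/N$, parts \textup{(a)} and \textup{(c)--(e)} of Theorem~\ref{Thm:Main} hold for $\Ev \circ R$.
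\end{enumerate}
\end{Thm}

\begin{proof}
(a) Fix the permutations and the algebraic tensors in one of the three identities, and let $D(q) \in \TP$ be the difference of its two sides. Expanding by \eqref{Eq:W} shows that $D(q)$ is a Laurent polynomial in $q$ with coefficients in $\TP$. For every $N$ we have $\Ev[D(1/N)] = 0$. For \eqref{Eq:Product} and \eqref{Eq:Star} this is Theorem~\ref{Thm:Main}(a) and (c). For \eqref{Eq:Inverse}, apply $\Tr_\alpha$ to $\bX(F) = \sum_\pi J_\pi \bW(C_\pi(F))$, which is Lemma~\ref{Lemma:Wick}(a). By Corollary~\ref{Cor:Kernel}, $D(1/N) = 0$ for all large $N$, and so $D = 0$. The star-algebra axioms pass from $\TP$ to $\TPb$ by \eqref{Eq:HS} and the density of $\Hs^{\odot n}$ in $\Hs^{\otimes n}$.

(b) Take $A = W(\alpha \otimes F)$ and $B = W(\beta \otimes G)$. The numbers $\phi[AB] - \phi[BA]$ and $\phi[B^\ast A] - \ip{A}{B}_q$ are Laurent polynomials in $q$. They vanish at every $q = 1/N$ by Theorem~\ref{Thm:Main}(c), hence identically. For the last formula, apply $\phi$ to \eqref{Eq:Inverse}. Only $\pi \in \Part_2(n)$ contribute, and for these $c = \cyc(\pi\alpha) - 1 = n - \abs{\pi \alpha}$.

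(c) Since $\abs{\alpha \cup \beta} = \abs{\alpha} + \abs{\beta}$, the map $T(\alpha \otimes F) \mapsto (-1)^{\abs{\alpha}} T(\alpha \otimes F)$ is a star-automorphism of $\TP$. In Definition~\ref{Defn:Contraction},
\[
\abs{\alpha_\pi} = \abs{\pi \alpha} - 2 \abs{\pi} + c \equiv \abs{\alpha} + (\abs{\pi} - c) \pmod 2,
\]
so by \eqref{Eq:W} this automorphism agrees with $R$ on $\TP$. By continuity, $R$ is a star-isomorphism on $\TPb$. From its definition, it preserves $\phi$ and commutes with the conditional expectations, and so by (b) it preserves the form. It commutes with $C$ because taking $0$ out of a non-trivial cycle lowers $\abs{\alpha}$ by one. The remaining claims now follow from Theorem~\ref{Thm:Main}.
\end{proof}

\end{document}
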